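\documentclass{amsart}
\usepackage{amssymb}

\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\E{\mathbf{E}}
\renewcommand\P{\mathbf{P}}
\renewcommand\H{\mathbf{H}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Maxwell-Klein-Gordon below the energy norm]{A short proof of global well-posedness for the Maxwell-Klein-Gordon equation below the energy norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Keel, Roy and Tao that the three-dimensional Maxwell-Klein-Gordon system in the Coulomb gauge is globally well-posed in $H^s$, with polynomial bounds, for $\sqrt3/2<s<1$. The proof covers all $5/6<s<1$ and includes the local theory. We follow the Hamiltonian of each Littlewood-Paley truncation of the solution, and bound its variation by one Strichartz estimate and one integration by parts in time. The a priori bound uses no rescaling, no $X^{s,b}$ spaces and no heat flow.
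\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The system}
Consider a complex scalar field $\phi$ on $\R^{1+3}$, coupled to a real potential with temporal part $A_0$ and spatial part $A=(A_1,A_2,A_3)$. The covariant derivatives, the charge density and the current are
\[
D_0:=\partial_t+iA_0,\quad D:=\nabla+iA,\quad
\rho:=\Im(\phi\overline{D_0\phi}),\quad J:=\Im(\phi\overline{D\phi}).
\]
Let $\P$ be the projection onto divergence-free fields and let $\Box:=-\partial_t^2+\Delta$. In the Coulomb gauge, the massless Maxwell-Klein-Gordon equations for $\Phi:=(A_0,A,\phi)$ read
\begin{equation*}\tag{MKG-CG}
\begin{gathered}
-\Delta A_0=\rho,\qquad \partial_t\nabla A_0=-(1-\P)J,\qquad \nabla\cdot A=0,\\
\Box A=-\P J,\qquad D_0D_0\phi=D\cdot D\phi .
\end{gathered}
\end{equation*}
As in \cite{krt}, we write $\Phi[t]:=(\Phi(t),\partial_t\Phi(t))$ and measure it by
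\[
\|\Phi[t]\|_{[H^s]}:=\|\nabla_{t,x}\Phi(t)\|_{H^{s-1}}+\|(A,\phi)(t)\|_{H^s}.
\]
This norm does not see an additive constant in $A_0$. We fix that constant by the decay condition $A_0(t)\in L^6+L^2$. Initial data are \emph{compatible} if they satisfy the first line of (MKG-CG) and $\nabla\cdot\partial_tA=0$.

\subsection{Prior results}
Global solutions were constructed by Eardley and Moncrief \cite{em} for smooth data, and by Klainerman and Machedon \cite{km} for $s\ge1$. The latter paper uncovered the null structure of the system. Below the energy, local well-posedness was proved by Cuccagna \cite{cuccagna} for $s>3/4$ (see \cite{selberg,pecher} for large data), and by Machedon and Sterbenz \cite{ms} for $s>1/2$. The first global result for $s<1$ is the following.

\begin{theorem}[Keel-Roy-Tao \cite{krt}]\label{krt-thm}
Let $\sqrt3/2<s<1$. Compatible data in $[H^s]$ generate global solutions of (MKG-CG). These depend continuously on the data, and their $[H^s]$ norms grow at most polynomially in time.
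\end{theorem}

The proof in \cite{krt} is by the I-method (see also \cite{ckstt}). One rescales the solution and develops a second local theory, in sums of wave-Sobolev and Lebesgue spaces adapted to a smoothing operator. The variation of the smoothed Hamiltonian is then estimated through a long list of frequency and modulation interactions. Gavrus \cite{gavrus} later treated the Yang-Mills equation for $s>5/6$, using a gauge-invariant energy defined by a heat flow. In an appendix he sketched how that method gives $s>5/6$ for Maxwell-Klein-Gordon.

\subsection{Main result}
We prove the following statement, which contains Theorem \ref{krt-thm}.

\begin{theorem}\label{main}
Let $5/6<s<1$, and let $\Phi[0]\in[H^s]$ be compatible. Then (MKG-CG) has a global solution with this data, continuous in time with values in $[H^s]$. For each $T>0$, the solution map into $C([-T,T];[H^s])$ is Lipschitz on bounded sets, and
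\begin{equation}\label{poly}
\sup_{|t|\le T}\|\Phi[t]\|_{[H^s]}\le C(s,\|\Phi[0]\|_{[H^s]})\langle T\rangle^{C(s)}.
\end{equation}
\end{theorem}

The solution is unique in the class described in Theorem \ref{lwp}. In view of \cite{gavrus}, the contribution here is the proof and not the exponent. Three choices keep the proof short.

First, we use $D_0\phi$ in place of $\partial_t\phi$ as an unknown. Then $A_0$ is an explicit quadratic expression and $\partial_tA_0$ drops out of the evolution, so no elliptic theory is needed.

Second, we control the Hamiltonian $h_\mu$ of the truncation to frequencies $\lesssim\mu$, for all large dyadic $\mu$ at once. This bounds every dyadic piece of the solution at each time. The Strichartz estimate then bounds the nonlinearity in $L^2_{t,x}$ through an inequality of the form $M\lesssim M^{1/2}$. This step replaces the second local theory.

Third, all the quadratic commutators in $\frac{d}{dt}h_\mu$ obey a single symbol bound. The null structure enters through one integration by parts in time, which works equally on resonant and non-resonant frequencies.

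\begin{remark}
The exponent has the following heuristic explanation. The energy up to frequency $\mu$ is $e=\mu^{2(1-s)}$. On average in time, the corresponding part of the nonlinearity has $L^2$ norm $e^{3/2}$, and the flux of energy across frequency $\mu$ is $\mu^{-1/2}e\cdot e^{3/2}$. The flux is small compared with $e$ exactly when $s>5/6$.
\end{remark}

Many of the ingredients are borrowed. From \cite{krt} we take the idea of evaluating the Hamiltonian on smoothed fields, the resulting commutator structure, and the use of the diamagnetic inequality and $L^6$ at low frequencies. An energy obtained by summing over smoothing scales appears in \cite{gavrus}, and estimating the flux across one scale by a commutator is familiar from fluid mechanics \cite{cet}. The Strichartz estimate on frequency cubes is due to Klainerman and Tataru \cite{kt}. Applying such estimates on frequency-dependent time intervals is a standard device \cite{bgt,kotz,ikt}. The integration by parts is a normal form in the sense of Shatah \cite{shatah}.

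Apart from textbook inequalities, we quote only the Sobolev multiplication law and the linear estimate \eqref{linear}. No well-posedness result for (MKG-CG) is assumed.

\subsection{Organisation of the paper}
Sections \ref{notation-sec}--\ref{hamil-sec} set up the variables and the fixed-time bounds. Section \ref{global-sec} deduces Theorem \ref{main} from a local existence theorem and an almost conservation law. Section \ref{tools-sec} contains the two tools that these share. Local existence is proved in Section \ref{local-sec}, and the almost conservation law in Sections \ref{spacetime-sec}--\ref{bilinear-sec}.

\section{Notation}\label{notation-sec}

Throughout, $5/6<s<1$ and
\[
\sigma:=1-s,\qquad 0<\eps<\tfrac16-\sigma,\qquad \gamma:=\tfrac12-3\sigma-3\eps>0 .
\]
Implicit constants may depend on $s$, on $\eps$, and on the energy bound $K$ introduced below. They never depend on a frequency parameter or on a time interval. We write $\|\cdot\|_r$ for the $L^r(\R^3)$ norm and $\langle f,g\rangle:=\Re\int f\cdot\bar g\,dx$.

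The letters $\kappa,\lambda,\mu,\nu,N$ denote elements of $2^{\Z}$. Fix a smooth radial $p$ with $0\le p\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le\lambda}$ be the multiplier with symbol $p(\xi/\lambda)$, and put $P_\lambda:=P_{\le\lambda}-P_{\le\lambda/2}$. We abbreviate $f_{\le\lambda}:=P_{\le\lambda}f$ and $f_\lambda:=P_\lambda f$. Bernstein's inequality is used freely.

The Sobolev multiplication law (see e.g.\ \cite{tao}) states that $H^{s_1}\cdot H^{s_2}\subset H^r$ if $s_1+s_2\ge0$, $r\le\min(s_1,s_2)$ and $r<s_1+s_2-\frac32$. It implies the bound, also used in \cite{krt},
\begin{equation}\label{product}
\|fg\|_{\dot H^{-1}}\lesssim\|f\|_{H^s}\|g\|_{H^{s-1}} .
\end{equation}
Indeed, the case $r=-1$ handles the frequencies $|\xi|\ge1$. For $|\xi|\le1$, Cauchy-Schwarz bounds $|\widehat{fg}(\xi)|$ by the right side of \eqref{product}, and $|\xi|^{-1}$ is locally square integrable.

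\section{Eliminating $A_0$}\label{a0-sec}

Put
\[
U:=(A,\phi),\qquad V:=(E,\pi):=(\partial_tA,D_0\phi),\qquad u:=(U,V).
\]
Let $Z^r$ be the space of $u\in H^r\times H^{r-1}$ with $\nabla\cdot A=\nabla\cdot E=0$. Apart from the equation for $\partial_t\nabla A_0$, the system (MKG-CG) becomes
\begin{equation}\label{system}
\partial_tU=V+F_1,\qquad \partial_tV=\Delta U+F_2,\qquad A_0=(-\Delta)^{-1}\rho,\qquad \rho=\Im(\phi\bar\pi),
\end{equation}
where
\begin{align*}
F_1&:=(0,-iA_0\phi), & \mathcal Q&:=\big(\P\Im(\phi\overline{\nabla\phi}),\,2iA\cdot\nabla\phi\big),\\
F_2&:=\mathcal Q+\mathcal C+(0,-iA_0\pi), & \mathcal C&:=-\big(\P(|\phi|^2A),\,|A|^2\phi\big).
\end{align*}

\begin{lemma}[Change of variables]\label{change}
The map $\Phi[0]\mapsto u(0)$ is a bijection from the compatible data in $[H^s]$ onto $Z^s$. This map and its inverse are Lipschitz on bounded sets and grow at most polynomially. Moreover $\|\nabla A_0\|_2\lesssim\|u\|_{Z^s}^2$.
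\end{lemma}

\begin{proof}
Separating low and high frequencies gives $\|A_0\|_{L^6+L^4}\lesssim\|\nabla A_0\|_{H^{s-1}}$. Since $H^s\subset L^3\cap L^4$, it follows that
\[
\|\pi-\partial_t\phi\|_2=\|A_0\phi\|_2\lesssim\|\nabla A_0\|_{H^{s-1}}\|\phi\|_{H^s}.
\]
Conversely, let $u\in Z^s$. By \eqref{product}, $\rho$ and $\phi\overline{\nabla\phi}$ lie in $\dot H^{-1}$. Also $|\phi|^2A\in L^{6/5}\subset\dot H^{-1}$, so $J\in\dot H^{-1}$. The constraints therefore have the unique decaying solution
\[
A_0=(-\Delta)^{-1}\rho\in\dot H^1,\qquad \partial_tA_0=(-\Delta)^{-1}\nabla\cdot J\in L^2,
\]
and we recover $\partial_t\phi=\pi-iA_0\phi$. Both maps are thus finite sums of bounded multilinear maps.
\end{proof}

We call a solution of \eqref{system} \emph{regular} if it is continuous in time with values in $Z^{7/4}$. In that case $U$ is bounded and $\rho\in L^1\cap L^2$, so $A_0\in\dot H^1\cap\dot H^2\subset L^\infty$. Hence $\rho$, $\nabla F_1$ and $F_2$ are continuous in time with values in $L^2$. The product rule gives
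\[
\partial_t\rho=\Im(\phi\overline{D_0\pi})=\Im(\phi\overline{D\cdot D\phi})=\nabla\cdot J,
\]
which is the omitted equation for $\partial_t\nabla A_0$. So regular solutions solve (MKG-CG), and the electric field $\E:=E-\nabla A_0$ obeys
\begin{equation}\label{maxwell}
\partial_t\E=\Delta A+J .
\end{equation}

When forming half-waves we identify $\phi$ and $\pi$ with pairs of real functions, so that $U,V,F_1,F_2$ take values in $\R^5$. With this convention,
\begin{equation}\label{halfwave}
z_\pm:=|\nabla|U\pm iV\qquad\text{satisfies}\qquad(\partial_t\pm i|\nabla|)z_\pm=|\nabla|F_1\pm iF_2 .
\end{equation}

\section{Fixed-time bounds from the truncated Hamiltonians}\label{hamil-sec}

Given $\mu$, write $\tilde f:=f_{\le\mu}$, $\tilde D:=\nabla+i\tilde A$ and $\tilde D_0:=\partial_t+i\tilde A_0$. The \emph{truncated Hamiltonian} is
\[
h_\mu:=\frac12\int_{\R^3}|\tilde\E|^2+|\nabla\tilde A|^2+|\tilde\pi|^2+|\tilde D\tilde\phi|^2\,dx .
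\]
For $N\ge1$ we set
\[
\H_N:=\sum_{\mu\ge N}\mu^{-2\sigma}h_\mu .
\]
We have $h_\mu\lesssim\|\nabla U_{\le\mu}\|_2^2+\|V_{\le\mu}\|_2^2+\|\nabla A_0\|_2^2+\|U\|_4^4$. Plancherel's theorem gives $\sum_{\mu\ge1}\mu^{-2\sigma}\|g_{\le\mu}\|_2^2\lesssim\|g\|_{H^{-\sigma}}^2$. So by Lemma \ref{change},
\begin{equation}\label{upper}
\H_N\lesssim1+\|u\|_{Z^s}^4\qquad\text{uniformly in }N .
\end{equation}
Along a regular solution the $h_\mu$ are continuous, and are bounded on compact time intervals uniformly in $\mu$. Hence $\H_N$ is continuous in time.

For the converse direction, collect the quantities of energy level into
\[
G:=(\nabla\Phi,V).
\]

\begin{lemma}[Coercivity]\label{coercive}
Suppose that $\H_N\le2K$ at some time. Then at that time, for all $\nu\gtrsim N$ and $\lambda\lesssim\nu$,
\begin{gather}
\|\Phi_{\le\nu}\|_6+\|V_{\le\nu}\|_2+\|P_{\le\nu}\nabla A_0\|_2\lesssim\nu^\sigma,\label{six}\\
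G_{\le\nu}=g+g'\quad\text{with}\quad\|g\|_2\lesssim\nu^\sigma,\quad\|g'\|_3\lesssim\nu^{2\sigma},\label{two-three}\\
\|G_\lambda\|_2\lesssim\nu^\sigma(1+N^{2\sigma}/\lambda).\label{dyadic}
\end{gather}
Moreover $\sum_{\lambda\ge N}\lambda^{-2\sigma}\|G_\lambda\|_2^2\lesssim1$.
\end{lemma}

\begin{proof}
Fix $\mu\ge N$ and put $h:=h_\mu\lesssim\mu^{2\sigma}$. Since $\tilde E$ and $\nabla\tilde A_0$ are orthogonal, the $L^2$ norms of $\tilde V$, $\nabla\tilde A_0$, $\nabla\tilde A$ and $\tilde D\tilde\phi$ are $O(h^{1/2})$. The diamagnetic inequality $\big|\nabla|\tilde\phi|\big|\le|\tilde D\tilde\phi|$ and Sobolev embedding then give $\|\tilde\Phi\|_6\lesssim h^{1/2}$. Also $\nabla\tilde\phi=\tilde D\tilde\phi-i\tilde A\tilde\phi$ with $\|\tilde A\tilde\phi\|_3\lesssim h$. This proves \eqref{six} and \eqref{two-three} for $\nu\ge N$. For $\nu<N$, apply $P_{\le\nu}$ to the bounds at $N$.

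Next, since $\nabla\cdot\tilde A=0$,
\[
\Delta\tilde\phi=\nabla\cdot\tilde D\tilde\phi-i\tilde A\cdot\tilde D\tilde\phi-|\tilde A|^2\tilde\phi .
\]
The last two terms are $O(h)$ in $L^{3/2}$ and $O(h^{3/2})$ in $L^2$ respectively. For $\lambda\le\mu/2$, Bernstein's inequality yields $\lambda^2\|\phi_\lambda\|_2\lesssim\lambda h^{1/2}+\lambda^{1/2}h+h^{3/2}$, and hence
\[
\|G_\lambda\|_2\lesssim h^{1/2}(1+h/\lambda).
\]
Taking $\mu=\max(2\lambda,N)$ gives \eqref{dyadic}. For $\lambda\ge N$ it also gives $\|G_\lambda\|_2^2\lesssim h_{2\lambda}$, which implies the last claim.
\end{proof}

In particular, $\|G_\nu\|_2\lesssim\nu^\sigma$ and $\|\Phi_\nu\|_2\lesssim\nu^{\sigma-1}$ for $\nu\gtrsim N$.

\section{Global well-posedness: reduction to two statements}\label{global-sec}

The spaces $X^{r,b}_\pm$ in the next theorem are defined in Section \ref{tools-sec}.

\begin{theorem}[Local well-posedness]\label{lwp}
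For each $R>0$ there is $\delta>0$ with the following property. Data of norm at most $R$ in $Z^s$ generate solutions $u\in C([-\delta,\delta];Z^s)$ of \eqref{system}, with Lipschitz dependence on the data. The solution is unique among those for which $\langle\nabla\rangle U+iV$ lies locally in time in $X_+^{s-1,3/4}$. If $u(0)\in Z^{s+1}$, then $u$ stays bounded in $Z^{s+1}$ and is regular.
\end{theorem}

\begin{proposition}[Almost conservation law]\label{almost}
Let $u$ be a regular solution on an interval $I=[t_0,t_1]$ of length at most $1$, and suppose that $\H_N\le2K$ on $I$. Then
\[
|h_\mu(t_1)-h_\mu(t_0)|\lesssim\mu^{2\sigma-\gamma}\qquad\text{for all }\mu\ge N .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming these statements]
By Lemma \ref{change} we may work with $u$. By the symmetry $(U,V)(t)\mapsto(U,-V)(-t)$ we may restrict to $t\ge0$.

Suppose first that $u(0)\in Z^{s+1}$ and $\|u(0)\|_{Z^s}\le R$. Let $u$ be the regular solution on its maximal interval $[0,T_*)$. By \eqref{upper} there is $K=K(R)\ge1$ such that $\H_N(0)\le K$ for every $N$. Fix $T>0$. If $\H_N\le2K$ on $[0,t]$ with $t\le T$, then summing Proposition \ref{almost} over $\mu$ and over at most $1+T$ intervals gives
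\[
\H_N(t)\le K+C(K)(1+T)N^{-\gamma}.
\]
Choose $N\sim\langle T\rangle^{1/\gamma}$ so that the right side is at most $3K/2$. By continuity, $\H_N\le2K$ on $[0,T]\cap[0,T_*)$.

On this interval, Lemma \ref{coercive} gives
\[
\|V\|_{H^{-\sigma}}+\|U-U_{\le1}\|_{H^s}\lesssim B:=N^{3\sigma}.
\]
Since $\langle\phi,iA_0\phi\rangle=0$, we also have
\[
\frac{d}{dt}\|U\|_2^2=2\langle U,V\rangle\lesssim\|U\|_{H^\sigma}B\lesssim(\|U\|_2+B)B,
\]
so that $\|U\|_2\lesssim\langle T\rangle B$. Altogether,
\begin{equation}\label{apriori}
\|u(t)\|_{Z^s}\le C(s,R)\langle T\rangle^{1+3\sigma/\gamma}\qquad\text{on }[0,T]\cap[0,T_*).
\end{equation}
As $T$ is arbitrary, Theorem \ref{lwp} forces $T_*=\infty$.

By \eqref{apriori}, finitely many applications of Theorem \ref{lwp} cover $[0,T]$, and their number depends only on $R$ and $T$. So the solution map is Lipschitz from a dense subset of the $R$-ball of $Z^s$ into $C([0,T];Z^s)$. It therefore extends to the whole ball. On each short interval the extension is the solution given by Theorem \ref{lwp}, and it obeys \eqref{apriori}. The equation $\partial_t\nabla A_0=-(1-\P)J$ passes to the limit, since $\rho$ and $J$ are continuous maps from $Z^s$ to $\dot H^{-1}$. Thus we have a solution of (MKG-CG), and Lemma \ref{change} turns \eqref{apriori} into \eqref{poly}.
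\end{proof}

\section{The Strichartz estimate and the null structure}\label{tools-sec}

Let $X_\pm^{r,b}$ be the space of functions on $\R^{1+3}$ whose spacetime Fourier transform is square integrable against the weight $\langle\xi\rangle^{2r}\langle\tau\pm|\xi|\rangle^{2b}$. Conjugation exchanges the two signs, and $X_\pm^{r,b}\subset L^\infty_tH^r\cap C_tH^r$ for $b>1/2$. On a time interval we use the restriction norm. These spaces serve only for the local theory.

Choose $\chi\in C_c^\infty(\R^3)$ with $\sum_{k\in\Z^3}\chi(\xi-k)=1$. Given $\lambda$, let $Q_k$ be the multiplier with symbol $\chi(\xi/\lambda-k)$, and define
\[
\|f\|_{Y_\lambda}^2:=\sum_k\|Q_kf\|_\infty^2 .
\]
Bernstein's inequality gives $\|f\|_{Y_\lambda}\lesssim\lambda^{3/2}\|f\|_2$. If $\hat f$ is supported in $|\xi|\lesssim\lambda$, then $\|f\|_\infty\lesssim\|f\|_{Y_\lambda}$. Finally, for $\kappa\lesssim\lambda$,
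\begin{equation}\label{cube}
\|P_{\le\kappa}(fg)\|_2\lesssim\|f\|_{Y_\lambda}\|g\|_2 .
\end{equation}
To see this, note that only the frequencies of $g$ within $O(\lambda)$ of $-\lambda k$ contribute to $P_{\le\kappa}(Q_kf\cdot g)$, and apply Cauchy-Schwarz in $k$.

\begin{lemma}[Strichartz estimate, cf.\ \cite{kt}]\label{strichartz}
Let $1\le\lambda\le\nu$ and $c:=(\lambda\nu\log2\nu)^{1/2}$. Suppose that $v$ has spatial frequencies $\langle\xi\rangle\sim\nu$, and put $f:=(\partial_t\pm i|\nabla|)v$.
\begin{itemize}
\item[(i)] If $\|v\|_{L^\infty_tL^2_x}\le a$ and $\|f\|_{L^2_{t,x}}\le b$ on an interval of length at most $1$, where $0<a\le b$, then $\|v\|_{L^2_tY_\lambda}\lesssim c\,(ab)^{1/2}$ on that interval.
\item[(ii)] On the whole line, $\|v\|_{L^2_tY_\lambda}\lesssim c\,\|v\|_{X_\pm^{0,7/12}}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that free waves obey $\|e^{\mp it|\nabla|}g\|_{L^2_tY_\lambda}\lesssim c\|g\|_2$ on unit intervals, for $g$ with frequencies $\langle\xi\rangle\sim\nu$. For $\nu\lesssim1$ this is Bernstein's inequality, so let $\nu\gg1$. By almost orthogonality it suffices to bound each $e^{\mp it|\nabla|}Q_kg$ in $L^2_tL^\infty_x$ by $c\|Q_kg\|_2$.

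Take a real bump function $\psi$ that equals $1$ on the Fourier support of $Q_kg$, is supported in a ball of radius $O(\lambda)$ and in $|\xi|\sim\nu$, and has $|\nabla\psi|\lesssim1/\lambda$. We claim that
\begin{equation}\label{kernel}
\Big|\int e^{ix\cdot\xi+it|\xi|}\psi(\xi)^2\,d\xi\Big|\lesssim\min(\lambda^3,\lambda\nu/|t|).
\end{equation}
The first bound is trivial. For the second, use polar coordinates $\xi=r\omega$ with pole in the direction of $x$. Then $r$ ranges over an interval of length $O(\lambda)$, and $\omega$ over a set of measure $O(\lambda^2/\nu^2)$.

If $|x|\ge|t|/2$, integrate by parts in the cosine of the polar angle. Since $\psi^2$ has total variation $O(1)$ along each meridian, the $\omega$ integral is $O(1/(\nu|t|))$, and the full integral is $O(\lambda\nu/|t|)$. If $|x|<|t|/2$, integrate by parts in $r$. Since $r^2\psi^2$ has total variation $O(\nu^2)$ along each ray, the full integral is $O(\lambda^2/|t|)$. This proves \eqref{kernel}.

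The right side of \eqref{kernel} has integral $O(c^2)$ over $|t|\le1$. The bound for free waves now follows from the $TT^*$ argument and Young's inequality.

By Duhamel's formula, on any interval $I'$ of length at most $1$,
\[
\|v\|_{L^2(I';Y_\lambda)}\lesssim c\Big(\inf_{t\in I'}\|v(t)\|_2+|I'|^{1/2}\|f\|_{L^2(I'\times\R^3)}\Big).
\]
For (i), split the interval into at most $2b/a$ pieces of length at most $a/b$, and sum the squares. For (ii), suppose that $v$ is localised to $\langle\tau\pm|\xi|\rangle\sim L$, so that $\|f\|_{L^2_{t,x}}\lesssim L\|v\|_{L^2_{t,x}}$. Tiling $\R$ by intervals of length $1/L$ and summing squares gives the bound $cL^{1/2}\|v\|_{L^2_{t,x}}$. Now sum over dyadic $L\ge1$.
\end{proof}

We turn to the null structure. For nonzero $\xi_1,\xi_2,\xi_3$ with sum zero, and for any three signs $\pm_j$, put
\[
\theta:=\max_{j\ne k}\frac{|\xi_j\wedge\xi_k|}{|\xi_j||\xi_k|},\qquad \Omega:=\pm_1|\xi_1|\pm_2|\xi_2|\pm_3|\xi_3| .
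\]
The symbol $\P(\xi)$ projects onto $\xi^\perp$, so
\begin{equation}\label{null}
|\P(\xi_1)\xi_2|+|\P(\xi_3)\xi_2|\le2\theta|\xi_2| .
\end{equation}
Since $A=\P A$, both components of $\mathcal Q$ therefore have bilinear symbol $O(\theta|\xi_2|)$, where $\xi_2$ is the frequency of the differentiated factor. The following bound is standard.

\begin{lemma}[Angle bound]\label{heron}
We have $\theta\le1$ and $\theta^2\lesssim|\Omega|/\min_j|\xi_j|$.
\end{lemma}

\begin{proof}
Let $r_1\le r_2\le r_3$ be the three lengths in increasing order. By Heron's formula,
\[
4|\xi_1\wedge\xi_2|^2=(r_1+r_2+r_3)(r_2+r_3-r_1)(r_1+r_3-r_2)(r_1+r_2-r_3).
\]
The first three factors are at most $3r_3$, $2r_3$ and $2r_1$. The last factor is the smallest, and $|\Omega|$ equals one of the four. Hence $|\xi_1\wedge\xi_2|^2\le3r_1r_3^2|\Omega|$. Finally $\theta=|\xi_1\wedge\xi_2|/(r_1r_2)$ and $r_2\ge r_3/2$.
\end{proof}

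\section{Local existence}\label{local-sec}

In this section we prove Theorem \ref{lwp}. The result is known \cite{cuccagna,krt,pecher}, but in the variables $u$ it follows quickly from one bilinear estimate. Write $L_j:=\langle\tau_j\pm_j|\xi_j|\rangle$, and let $\int_*$ denote integration over $\sum_j(\tau_j,\xi_j)=0$.

\begin{lemma}[Bilinear estimate]\label{bilinear}
For all choices of signs and all non-negative $g_j\in L^2(\R^{1+3})$,
\[
\int_*\frac{\langle\xi_2\rangle^\sigma}{\langle\xi_1\rangle^s\langle\xi_3\rangle^\sigma\min_j\langle\xi_j\rangle^{1/6}}\,
\frac{\prod_jg_j(\tau_j,\xi_j)}{(L_1L_2)^{7/12}}\lesssim\prod_j\|g_j\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Restrict to $\langle\xi_j\rangle\sim\lambda_j$. Let $\lambda$ and $\nu$ be the least and greatest of the $\lambda_j$; the middle one is then comparable to $\nu$. For $j=1,2$, let $v_j$ have spacetime Fourier transform $g_jL_j^{-7/12}$.

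If $\lambda$ is $\lambda_1$ or $\lambda_2$, the first fraction is $O(\lambda^{-s-1/6})$. We put the low-frequency $v_j$ in $L^2_tL^\infty_x$ and the other in $L^\infty_tL^2_x$. By Lemma \ref{strichartz}(ii) this costs $\lambda^{1+\eps}$.

If $\lambda=\lambda_3$, the first fraction is $O(\nu^{\sigma-s}\lambda^{-\sigma-1/6})$. We use \eqref{cube}, with $v_1\in L^2_tY_\lambda$ and $v_2\in L^\infty_tL^2_x$. This costs $\lambda^{1/2}\nu^{1/2+\eps}$, and the total power of $\nu$ is $2\sigma+\eps-\frac12<0$.

In both cases the constant is $O(\lambda^{\sigma+\eps-1/6})$. We sum in $\nu$ by Cauchy-Schwarz, and in $\lambda\ge1$ as a geometric series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lwp}]
Put $\zeta:=\langle\nabla\rangle U+iV$, so that $U=\langle\nabla\rangle^{-1}\Re\zeta$ and $V=\Im\zeta$. Then \eqref{system} is equivalent to
\begin{equation}\label{zeta}
(\partial_t+i|\nabla|)\zeta=(\langle\nabla\rangle-|\nabla|)(V+i|\nabla|U)+\langle\nabla\rangle F_1+iF_2 .
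\end{equation}
We work in the closed subspace of $X:=X_+^{s-1,3/4}$ on which $A$ and $E$ are divergence-free, and we put $X':=X_+^{s-1,-1/6}\supset L^2_tH^{s-1}$. On $[-\delta,\delta]$ with $\delta\le1$ one has the standard linear estimate \cite[Lemma 2.1]{gtv}
\begin{equation}\label{linear}
\|\zeta\|_X\lesssim\|\zeta(0)\|_{H^{s-1}}+\delta^{1/12}\|(\partial_t+i|\nabla|)\zeta\|_{X'} .
\end{equation}
The right side of \eqref{zeta} is a sum of real-multilinear expressions in $\zeta$ of degree at most three. We check that each is bounded from $X$ to $X'$. The linear term is bounded on $L^2_tH^{s-1}$.

\emph{The null form $\mathcal Q$.} On the domain of $\int_*$ we have $|\Omega|\lesssim L_1L_2L_3$. So Lemma \ref{heron} gives
\[
\theta\lesssim\big(L_1L_2L_3/\min_j\langle\xi_j\rangle\big)^{1/6}.
\]
Pair $\mathcal Q$ with a function in $X_+^{\sigma,1/6}$ and use \eqref{null}. Since $\frac34-\frac16=\frac7{12}$, the required bound is exactly Lemma \ref{bilinear}.

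\emph{The terms containing $A_0$.} Since $\sigma+\frac16<\frac13$, Lemma \ref{bilinear} also bounds $\rho$ in $L^2_tH^{-1/3}$. By \eqref{product}, $\rho$ is bounded in $L^2_t\dot H^{-1}$. Thus $\nabla A_0$ is bounded in $L^2_tH^{2/3}$. Now
\[
\|A_0\|_\infty+\|\nabla A_0\|_3\lesssim\|\nabla A_0\|_{H^{2/3}},
\]
and the left side controls multiplication by $A_0$ on $H^1$. By duality and interpolation it does so on $H^r$ for all $|r|\le1$. Therefore $A_0\phi$ is bounded in $L^2_tH^s$, and $A_0\pi$ in $L^2_tH^{s-1}$.

\emph{The cubic term $\mathcal C$.} Let $v$ be the part of $U$ with $\langle\xi\rangle\sim\nu$. By Lemma \ref{strichartz}(ii) and Bernstein's inequality,
\[
\|v\|_{L^6_{t,x}}\le\|v\|_{L^2_tL^\infty_x}^{1/3}\|v\|_{L^\infty_tL^4_x}^{2/3}\lesssim\nu^{5/6+\eps/3-s}\|\zeta\|_X .
\]
This is summable in $\nu$, so $\mathcal C$ is bounded in $L^2_{t,x}$.

For small $\delta=\delta(R)$, the contraction principle and \eqref{linear} now give existence and Lipschitz dependence. The same bounds on short intervals give uniqueness. Finally, the equation is translation invariant, so Lipschitz dependence implies
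\[
\|u(t,\cdot+y)-u(t)\|_{Z^s}\le C(R)\,|y|\,\|u(0)\|_{Z^{s+1}}.
\]
Thus data in $Z^{s+1}$ give solutions bounded in $Z^{s+1}$. Interpolating with continuity in $Z^s$ shows that these solutions are regular.
\end{proof}

\section{Spacetime control}\label{spacetime-sec}

The rest of the paper proves Proposition \ref{almost}. We assume its hypotheses, so that Lemma \ref{coercive} holds at every time in $I$. All spacetime norms are taken on $I\times\R^3$. Put $F:=(\nabla F_1,F_2,\rho)$.

\begin{proposition}[Spacetime bounds]\label{spacetime}
For all $\nu\gtrsim N$,
\[
\|F_{\le\nu}\|_{L^2_{t,x}}\lesssim\nu^{3\sigma+2\eps},\qquad
\|\Phi_{\le\nu}\|_{L^2_tL^\infty_x}\lesssim\nu^{2\sigma+2\eps}.
\]
\end{proposition}

\begin{proof}
It suffices to treat $\nu\ge N$. Since $u$ is regular, the quantity
\[
M:=1+\sup_{\nu\ge N}\nu^{-3\sigma-2\eps}\|F_{\le\nu}\|_{L^2_{t,x}}
\]
is finite. We first show that for $\nu\ge N$ and $1\le\lambda\le\nu$,
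\begin{equation}\label{phi-M}
\|\Phi_{\le\nu}\|_{L^2_tL^\infty_x}+(\nu/\lambda)^{1/2}\|\Phi_\nu\|_{L^2_tY_\lambda}\lesssim M^{1/2}\nu^{2\sigma+2\eps}.
\end{equation}

For the component $A_0$, we use the inequalities
\[
\|f\|_\infty\lesssim\|\nabla f\|_2^{1/2}\|\Delta f\|_2^{1/2},\qquad
\|f_\nu\|_{Y_\lambda}\lesssim(\lambda/\nu)^{3/2}\|\nabla f_\nu\|_2^{1/2}\|\Delta f_\nu\|_2^{1/2}.
\]
These give \eqref{phi-M}, by \eqref{six} and $-\Delta A_0=\rho$.

For $U$, the frequencies below $\nu^{2\sigma}$ contribute $O(\nu^{2\sigma})$ in $L^\infty_x$, by \eqref{six} and Bernstein's inequality. Now let $\nu^{2\sigma}\le\kappa\le\nu$. By \eqref{dyadic}, $P_\kappa z_\pm$ is $O(\nu^\sigma)$ in $L^\infty_tL^2_x$. Its forcing term in \eqref{halfwave} is $O(M\nu^{3\sigma+2\eps})$ in $L^2_{t,x}$. Lemma \ref{strichartz}(i), applied to $|\nabla|^{-1}P_\kappa z_\pm$, gives
\[
\|U_\kappa\|_{L^2_tY_\lambda}\lesssim(\lambda/\kappa)^{1/2}(\log2\nu)^{1/2}M^{1/2}\nu^{2\sigma+\eps}\qquad(1\le\lambda\le\kappa).
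\]
Taking $\kappa=\nu$ bounds the second term of \eqref{phi-M}. Taking $\lambda=\kappa$ and summing over the $O(\log2\nu)$ values of $\kappa$ bounds the first.

We now use \eqref{phi-M} to estimate $F_{\le\lambda}$ for $\lambda\ge N$. Up to the projection $\P$, each term of $F$ is a product of the form $\Phi G$ or $UUU$.

In $P_{\le\lambda}(\Phi G)$, split $\Phi=\Phi_{\le8\lambda}+\sum_{\nu>8\lambda}\Phi_\nu$. The first piece interacts only with $G_{\le32\lambda}$, which we write as $g+g'$ by \eqref{two-three}. It contributes at most
\[
\|\Phi_{\le8\lambda}\|_{L^2_tL^\infty_x}\|g\|_{L^\infty_tL^2_x}
+\|\Phi_{\le8\lambda}\|_{L^\infty_tL^6_x}\|g'\|_{L^\infty_tL^3_x}\lesssim M^{1/2}\lambda^{3\sigma+2\eps}.
\]
Each $\Phi_\nu$ interacts only with the frequencies of $G$ comparable to $\nu$. By \eqref{cube}, \eqref{phi-M} and \eqref{dyadic}, these pieces contribute
\[
\lesssim M^{1/2}\sum_{\nu>8\lambda}(\lambda/\nu)^{1/2}\nu^{3\sigma+2\eps}\lesssim M^{1/2}\lambda^{3\sigma+2\eps},
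\]
because $3\sigma+2\eps<1/2$.

For $UUU$, telescope in the largest frequency and apply Bernstein's inequality from $L^{3/2}$ to $L^2$. At each time,
\[
\|P_{\le\lambda}(UUU)\|_2\lesssim\|U_{\le\lambda}\|_6^3+\lambda^{1/2}\sum_{\nu>\lambda}\|U_\nu\|_3\,\nu^{2\sigma}
\lesssim\lambda^{3\sigma}+\lambda^{1/2}\sum_{\nu>\lambda}\nu^{3\sigma-1/2}\lesssim\lambda^{3\sigma}.
\]

Altogether $M\lesssim M^{1/2}$. Hence $M\lesssim1$, and both claims follow.
\end{proof}

\section{Differentiating the truncated Hamiltonian}\label{diff-sec}

Fix $\mu\ge N$, and let tildes denote $P_{\le\mu}$ as before. For products of two or three fields, define the commutators
\[
\{fg\}:=P_{\le\mu}(fg)-\tilde f\tilde g,\qquad \{fgk\}:=P_{\le\mu}(fgk)-\tilde f\tilde g\tilde k .
\]

\begin{lemma}[Flux identity]\label{flux}
We have $\frac{d}{dt}h_\mu=T_1+\dots+T_5+\mathcal R$, where
\begin{gather*}
T_1:=\langle\tilde E,\Im\{\phi\overline{\nabla\phi}\}\rangle,\qquad T_2:=\langle\tilde\pi,2i\{A\cdot\nabla\phi\}\rangle,\\
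T_3:=-\langle\nabla\tilde A_0,\Im\{\phi\overline{\nabla\phi}\}\rangle,\qquad
T_4:=-\langle\tilde\pi,i\{A_0\pi\}\rangle,\qquad
T_5:=-\langle\tilde D\tilde\phi,i\nabla\{A_0\phi\}\rangle,\\
\mathcal R:=-\langle\tilde\E,\{A\phi\bar\phi\}\rangle-\langle\tilde\pi,\{(A\cdot A)\phi\}\rangle+\langle\tilde D\tilde\phi,\tilde A\{A_0\phi\}\rangle .
\end{gather*}
\end{lemma}

\begin{proof}
Applying $P_{\le\mu}$ to \eqref{system} gives $\tilde D_0\tilde\phi=\tilde\pi+r_1$ and $\tilde D_0\tilde\pi=\tilde D\cdot\tilde D\tilde\phi+r_2$, with
\[
r_1=-i\{A_0\phi\},\qquad r_2=2i\{A\cdot\nabla\phi\}-\{(A\cdot A)\phi\}-i\{A_0\pi\}.
\]
Since $\tilde D_0\tilde D-\tilde D\tilde D_0=i\tilde\E$, we obtain
\begin{align*}
\frac12\frac{d}{dt}\big(\|\tilde\pi\|_2^2+\|\tilde D\tilde\phi\|_2^2\big)
&=\langle\tilde\pi,\tilde D\cdot\tilde D\tilde\phi+r_2\rangle+\langle\tilde D\tilde\phi,\tilde D(\tilde\pi+r_1)+i\tilde\E\tilde\phi\rangle\\
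&=\langle\tilde\pi,r_2\rangle+\langle\tilde D\tilde\phi,\tilde Dr_1\rangle-\langle\tilde\E,\Im(\tilde\phi\overline{\tilde D\tilde\phi})\rangle .
\end{align*}
By \eqref{maxwell} and $\nabla\cdot A=0$,
\[
\frac12\frac{d}{dt}\big(\|\tilde\E\|_2^2+\|\nabla\tilde A\|_2^2\big)=\langle\tilde\E,P_{\le\mu}J\rangle .
\]
Add the two identities, and note that $P_{\le\mu}J-\Im(\tilde\phi\overline{\tilde D\tilde\phi})=\Im\{\phi\overline{\nabla\phi}\}-\{A\phi\bar\phi\}$.
\end{proof}

It remains to show that each of the six terms has integral $O(\mu^{2\sigma-\gamma})$ over $I$. Note that $2\sigma-\gamma=5\sigma+3\eps-\frac12$.

\section{The cubic terms}\label{cubic-sec}

A commutator $\{\cdot\}$ vanishes when each factor is replaced by its projection $P_{\le\mu/8}$. So we may telescope in the largest frequency $\nu\ge\mu/4$. We put the factor of frequency $\nu$ in $L^\infty_tL^2_x$, where it is $O(\nu^{\sigma-1})$, and the other factors in $L^2_tL^\infty_x$. By Proposition \ref{spacetime}, for any components of $\Phi$,
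\begin{align*}
\|\{\Phi\Phi\Phi\}\|_{L^1_tL^2_x}&\lesssim\sum_{\nu\ge\mu/4}\nu^{\sigma-1}\nu^{4\sigma+4\eps}\lesssim\mu^{5\sigma+4\eps-1},\\
\|\tilde A\{\Phi\Phi\}\|_{L^1_tL^2_x}&\lesssim\mu^{2\sigma+2\eps}\sum_{\nu\ge\mu/4}\nu^{\sigma-1}\nu^{2\sigma+2\eps}\lesssim\mu^{5\sigma+4\eps-1}.
\end{align*}
The fields $\tilde\E$, $\tilde\pi$ and $\tilde D\tilde\phi$ are $O(\mu^\sigma)$ in $L^\infty_tL^2_x$. Hence
\[
\int_I|\mathcal R|\,dt\lesssim\mu^{6\sigma+4\eps-1}\le\mu^{2\sigma-\gamma}.
\]

\section{The bilinear commutators}\label{bilinear-sec}

For a measurable symbol $m$, put
\[
\Lambda_m(g_1,g_2,g_3):=\int_{\xi_1+\xi_2+\xi_3=0}m\,\hat g_1(\xi_1)\hat g_2(\xi_2)\hat g_3(\xi_3).
\]
By Cauchy-Schwarz,
\begin{equation}\label{cs}
|\Lambda_m(g_1,g_2,g_3)|\lesssim\sup_{\xi_3}\|m\|_{L^2(d\xi_1)}\prod_j\|g_j\|_2,
\end{equation}
and likewise with the indices permuted. We shall always integrate in the lowest frequency. Set
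\[
w(\lambda):=\min(\lambda^{3/2},\lambda^{1/2+\eps}).
\]

\begin{lemma}[Integration by parts in time]\label{normal}
Suppose that $v_j$ has frequencies $|\xi|\sim\lambda_j$ for $j=1,2,3$, and that
\[
\|v_j\|_{L^\infty_tL^2_x}\le a_j,\qquad\|(\partial_t\pm_ji|\nabla|)v_j\|_{L^2_{t,x}}\le b_j .
\]
Let $\lambda:=\min_j\lambda_j$. If $|m|\le\theta$, then
\[
\Big|\int_I\Lambda_m(v_1,v_2,v_3)\,dt\Big|\lesssim w(\lambda)\,(a_1a_2a_3+b_1a_2a_3+a_1b_2a_3+a_1a_2b_3).
\]
\end{lemma}

\begin{proof}
The product $\Pi:=\prod_j\hat v_j(t,\xi_j)$ satisfies $\partial_t\Pi=-i\Omega\Pi+S$. Here $S$ is the sum of the three products in which one $v_j$ is replaced by $(\partial_t\pm_ji|\nabla|)v_j$. Therefore
\[
\int_I\Pi\,dt=\frac1{1+i\Omega}\Big(\int_I(\Pi+S)\,dt-\Pi(t_1)+\Pi(t_0)\Big).
\]
By symmetry we may assume $\lambda=\lambda_1$. In view of \eqref{cs}, it suffices to show that for $|\xi_3|\sim\lambda_3$,
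\[
\int_{|\xi_1|\sim\lambda,\ |\xi_2|\sim\lambda_2}\frac{\theta^2}{\langle\Omega\rangle^2}\,d\xi_1\lesssim\min\big(\lambda^3,\lambda\log(2+\lambda)\big).
\]
The first bound is the volume of the domain. For the second, use the coordinates $r_1=|\xi_1|$, $r_2=|\xi_2|$ and the angle of rotation about $\xi_3$. After integrating out the angle, $d\xi_1$ becomes
\[
2\pi\frac{r_1r_2}{|\xi_3|}\,dr_1\,dr_2\lesssim\lambda\,dr_1\,dr_2 .
\]
Each of $r_1$ and $r_2$ ranges over an interval of length $O(\lambda)$. By Lemma \ref{heron}, the integrand is $O(\lambda^{-1}\langle\Omega\rangle^{-1})$. Since $\partial\Omega/\partial r_2=\pm1$, the integral is
\[
\lesssim\iint\frac{dr_2\,dr_1}{\langle\Omega\rangle}\lesssim\lambda\log(2+\lambda).\qedhere
\]
\end{proof}

We now estimate $T_1,\dots,T_5$. Each is a finite linear combination of forms $\Lambda_m(g_1,g_2,g_3)$. The $g_j$ are real components of $|\nabla|\Phi$ or $V$, except that in $T_5$ the factor $g_3$ is a real component of $\tilde D\tilde\phi$. Put $p_j:=p(\xi_j/\mu)$. The symbol is supported in $|\xi_3|\le4\mu$ and obeys
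\begin{equation}\label{symbol}
|m|\lesssim|p_3-p_1p_2|\Big(\frac1{|\xi_1|}+\frac1{|\xi_2|}\Big).
\end{equation}
For $T_5$ this uses $|\xi_3|\le|\xi_1|+|\xi_2|$. In $T_1$ and $T_2$ we may insert $\P$ in front of $E$ and $A$ respectively. By \eqref{null}, their symbols then obey \eqref{symbol} with an extra factor $\theta$.

Decompose $g_j=\sum_{\lambda_j}P_{\lambda_j}g_j$. Let $\lambda$ and $\nu$ be the least and greatest of the $\lambda_j$; the middle one is comparable to $\nu$. A piece vanishes unless $\lambda\lesssim\mu\lesssim\nu$, because $p_3=p_1p_2=1$ when all three frequencies are below $\mu$.

We claim that the right side of \eqref{symbol} is $O(1/\nu)$ on the support of $m$. If $\nu\gg\mu$, this holds because $|\xi_1|\sim|\xi_2|\sim\nu$. If $\nu\sim\mu$, then since $p$ is even and Lipschitz with $p(0)=1$,
\[
|p_3-p_1p_2|\le|p_3-p_2|+|1-p_1|\lesssim|\xi_1|/\mu,
\]
and the same holds with $\xi_2$ in place of $\xi_1$. This proves the claim.

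By \eqref{dyadic}, each factor $P_{\lambda_j}g_j$ is $O(\nu^\sigma)$ in $L^\infty_tL^2_x$, except that the one of lowest frequency may lose a factor $1+N^{2\sigma}/\lambda$. We show next that the integral over $I$ of each piece is
\begin{equation}\label{piece}
\lesssim\nu^{-1}\,w(\lambda)\,(1+N^{2\sigma}/\lambda)\,\nu^{5\sigma+2\eps}.
\end{equation}

\emph{The null terms $T_1,T_2$.} Here $|m|\lesssim\theta/\nu$, and the $g_j$ are linear combinations of components of $z_+$ and $z_-$. By \eqref{halfwave} and Proposition \ref{spacetime}, Lemma \ref{normal} applies with $b_j\lesssim\nu^{3\sigma+2\eps}$. This gives \eqref{piece}.

\emph{The Coulomb terms $T_3,T_4,T_5$.} Here one factor is $P_\kappa|\nabla|A_0$ with $\kappa\ge\lambda$. By \eqref{six}, the equation $-\Delta A_0=\rho$ and Proposition \ref{spacetime},
\[
\|P_\kappa|\nabla|A_0\|_{L^2_{t,x}}\lesssim\min(1,\lambda^{-1})\,\nu^{3\sigma+2\eps}.
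\]
Apply \eqref{cs} at each time. The $L^2$ norm of $m$ in the lowest frequency is $O(\lambda^{3/2}/\nu)$. Since $\lambda^{3/2}\min(1,\lambda^{-1})\le w(\lambda)$, we again obtain \eqref{piece}.

There are $O(1)$ pieces for each pair $(\lambda,\nu)$, and
\[
\sum_{\lambda\lesssim\mu}w(\lambda)(1+N^{2\sigma}/\lambda)\lesssim\mu^{1/2+\eps}+N^{2\sigma}\lesssim\mu^{1/2+\eps},
\qquad
\sum_{\nu\gtrsim\mu}\nu^{5\sigma+2\eps-1}\lesssim\mu^{5\sigma+2\eps-1}.
\]
Hence $\big|\int_IT_k\,dt\big|\lesssim\mu^{5\sigma+3\eps-1/2}=\mu^{2\sigma-\gamma}$ for $k=1,\dots,5$. Together with Lemma \ref{flux} and Section \ref{cubic-sec}, this proves Proposition \ref{almost}, and with it Theorem \ref{main}. \qed

\end{document}
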